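# Exact remote teleportation of cebits using shared randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation between the degrees of freedom of a laser beam needs no quantum entanglement, but it keeps sender and receiver on the same beam. Here we separate them. A sender who knows the amplitudes of a two-mode coherent field transmits one classical message of fixed length. A distant receiver, who shares only random numbers with her, then reproduces exactly the statistics of any quantum measurement on that field. For a cebit carried by $N$ photons on average, $\log_2N+O(1)$ bits are necessary and sufficient. We also find the cost, up to an additive constant, for any number of identical qubits or qutrits under joint measurements. For three modes with free amplitudes, no message of bounded length suffices.

## Introduction

Quantum teleportation moves a state by means of entanglement and two classical bits [1]. Its algebra also applies to the degrees of freedom of a classical beam, whose two-level components are called cebits [2]. Guzman-Silva *et al.* used this to transfer a cebit from the path of a beam to its spatial mode, selecting one of four output channels [3]. Related transfers were shown in Refs. [4,5]. All of these schemes are local. The spatial information of a bright beam has also been transported between separate parties, but with entangled photons [6].

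A remote task without entanglement was introduced by Cerf, Gisin and Massar under the name *classical teleportation* [7]. The sender knows the state, and the receiver must reproduce any measurement on it. Two bits suffice for a qubit [8,9]. Very recently, de Gois, Santos and Vieira showed that 357 bits suffice for a qutrit, and that no bounded message suffices for all states of dimension four or more [10]. If the length of the message may be unbounded, a finite average is achievable [11,12], for instance for Gaussian states under Gaussian measurements [12]. These results give no bounded protocol for laser light, whose states span an infinite-dimensional space. They give none even for three identically polarized photons, which span four dimensions.

In this work we construct such protocols and show that their length is optimal up to an additive constant. What matters is the number of complex parameters in the family of states: two can be teleported with a bounded message, whatever the dimension of the Hilbert space. Our results are theoretical.

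## Theoretical background

The output of the local scheme [3] is the field $\alpha\psi_{10}+\beta\psi_{01}$. If the power is absorbed into the amplitudes, this is the two-mode coherent state $|\alpha,\beta\rangle$, with mean photon number $|\alpha|^2+|\beta|^2$. A camera image, a modal decomposition, and any nonlinear or adaptive readout are all described by a POVM on these two modes.

Alice is given the description of a state $\rho$ from a known family, and Bob that of a POVM $E$. They share a random variable $\lambda$, independent of both. Alice sends a message $c$ with $m$ possible values, and Bob announces an outcome $b$. The protocol is *exact* if

$$
\operatorname{tr}(\rho E_b)=\mathbb E_\lambda\sum_{c=1}^{m}P_A(c|\rho,\lambda)\,P_B(b|c,E,\lambda)\tag{1}
$$

for all $\rho$, $E$ and $b$. For continuous outcomes, $b$ stands for a measurable set. For finitely many outcomes, the responses are taken to be jointly measurable in $\lambda$ and the inputs. Let $m_*$ be the least possible $m$. Throughout, $C$ denotes absolute constants.

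**Theorem 1.**

(a) *Let $K\subset\mathbb C^2$ be bounded, and let $\mathcal N(K)$ count the unit cubes of the lattice $\mathbb Z^4$ that meet it. For the coherent states with $(\alpha,\beta)\in K$,*

$$\pi^{-2}e^{-4}\,\mathcal N(K)\le m_*\le C\,\mathcal N(K).$$

(b) *For the $n$-photon states $|\psi\rangle^{\otimes n}$, with $\psi\in\mathbb C^d$ and $d=2$ or $3$,*

$$\binom{n+d-1}{d-1}\le m_*\le C\binom{n+d-1}{d-1}.$$

(c) *For coherent states of three or more modes, with amplitudes ranging over a nonempty open set, $m_*=\infty$.*

A unit cube has the size of the shot noise. Exactness therefore costs only a constant number of bits more than naming the field to within that noise. A cebit with $|\alpha|^2+|\beta|^2=N\ge1$ and global phase fixed by $\alpha\ge0$ costs $\log_2N+O(1)$ bits. Free amplitudes with $|\alpha|^2+|\beta|^2\le N$ cost $2\log_2N+O(1)$ bits. Loss and phase averaging can be absorbed into Bob's POVM, so they need no extra bits.

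The obstacle is destructive interference. Bob must never announce an outcome of probability zero, so rounding the amplitudes does not work. We handle these zeros with the following tool.

A *probe* on a set $\Omega$ consists of a shared variable $\lambda$ and a function $q(\lambda,z)\in[0,1]$. Alice, knowing $z\in\Omega$, sends a bit that equals 1 with probability $q$. A class of functions has *cost at most* $\kappa$ if, for one fixed probe, every $f$ in the class has a weight $\xi_f$ such that

$$
f(z)=\mathbb E\,[\xi_f(\lambda)\,q(\lambda,z)]\quad\text{on }\Omega,\qquad 0\le\xi_f\le\kappa.\tag{2}
$$

Bob can then form a bounded, nonnegative and unbiased estimate of $f(z)$, although Alice does not know $f$.

Two rules follow from the definition. For products of functions, costs multiply: use independent probes and the product of their $q$. For countable sums with coefficients in $[0,1]$, costs add: select each probe with probability proportional to its cost. The second rule also covers unions of classes.

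**Proposition.** *The functions $|h|^2$, with $h$ holomorphic on the ball $|z|<25$ in $\mathbb C^2$ and $|h|\le1$, have a finite cost $\kappa$ on $|z|\le1$.*

An identity of the form (2) for the Born probabilities of one qutrit is a starting point of Ref. [10]. The Proposition extends it to arbitrary, possibly singular, curves of zeros. We first use it to build the protocol, and prove it in the subsections below.

## Protocol

Alice begins by naming a small cell that contains her state. As in Ref. [12], this settles most of Bob's distribution. Two further bits then make it exact.

**Theorem 2.** *There is an absolute $\varepsilon>0$ with the following property. Let $\Psi$ be a holomorphic map from the ball $|z|<1$ in $\mathbb C^2$ to a separable Hilbert space, with $\|\Psi(0)\|=1$ and $\|\Psi\|\le2$. Then the states $\Psi(z)/\|\Psi(z)\|$ with $|z|\le\varepsilon$ have an exact protocol with two bits.*

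*Proof.* Take first a POVM with countably many outcomes. After refining it, we may assume $E_b=|e_b\rangle\langle e_b|$. The amplitudes $h_b=\langle e_b|\Psi\rangle$ are holomorphic, and the probabilities are $p_b=|h_b|^2/\|\Psi\|^2$.

Let $\mu_b=\sup_{|z|<1/2}|h_b|$. The mean-value inequality on balls of radius $1/2$, together with $\sum_b|h_b|^2\le4$, gives

$$\sum_b\mu_b^2\le64.$$

Put $z=\varepsilon u$. For $|u|<25$ and small $\varepsilon$, the Schwarz lemma gives $|h_b(\varepsilon u)-h_b(0)|\le100\,\varepsilon\mu_b$. Cauchy's estimates also give $\|\Psi(\varepsilon u)\|^{-2}=1+O(\varepsilon)$ in the $C^5$ norm on $|u|<2$.

Call an outcome *dark* if $|h_b(0)|\le\sqrt\varepsilon\,\mu_b$, and *bright* otherwise.

For a dark outcome, $|h_b(\varepsilon u)|\le2\sqrt\varepsilon\,\mu_b$ on $|u|<25$. The Proposition represents $|h_b(\varepsilon u)|^2$ with a weight $\xi_b\le4\kappa\varepsilon\mu_b^2$. Alice's first bit $\chi$ equals 1 with probability $q(\lambda,u)/(2\|\Psi\|^2)$. Bob sets $X_b=2\xi_b\chi$, so that

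$$\mathbb EX_b=p_b,\qquad X_b\ge0,\qquad\sum_{b\text{ dark}}X_b\le C\varepsilon.$$

For a bright outcome, $p_b(\varepsilon u)=p_b(0)[1+v_b(u)]$ with $\|v_b\|_{C^5}\le C\sqrt\varepsilon$. By Lemma 1(i) below, a second bit gives Bob unbiased estimates $Y_b$ of all the $v_b(u)$, with $|Y_b|\le C\sqrt\varepsilon$. He sets $X_b=p_b(0)(1+Y_b)$.

The bright outcomes have total probability $P_0\ge1-64\varepsilon$ at $z=0$. Hence $T=\sum_bX_b$ satisfies $\mathbb ET=1$, and $|T-1|\le C\sqrt\varepsilon$ in every run. Bob announces $b$ with probability

$$
r_b=\begin{cases}X_b&b\text{ dark},\\ X_b+(1-T)\,p_b(0)/P_0&b\text{ bright}.\end{cases}\tag{3}
$$

These numbers sum to one. They are nonnegative for small $\varepsilon$, since $r_b\ge p_b(0)(1-C\sqrt\varepsilon)$ for bright $b$. Finally, $\mathbb Er_b=p_b$, which is Eq. (1).

A continuous outcome can be written as an infinite binary string. Apply the construction to its first $k$ digits, noting that Alice's encoding does not depend on $k$. For each prefix and message, Bob's responses have a weak-* limit in $L^\infty$, along a common subnet of $k$. These limits are almost surely consistent and keep the correct averages. They therefore define the required distribution on strings. ∎

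The upper bounds of Theorem 1 follow. Near a coherent amplitude $\mathbf a$, take

$$\Psi(z)=\hat D(\mathbf a)\,e^{z_1\hat a_1^\dagger+z_2\hat a_2^\dagger}|0\rangle,$$

where $\hat D$ is the displacement operator. This vector is proportional to $|\mathbf a+z\rangle$ and has norm $e^{|z|^2/2}<2$. The set $K$ is covered by $C\mathcal N(K)$ balls of radius $\varepsilon$.

For $n$ photons, take $\Psi(z)=[U(1,z/\sqrt n)]^{\otimes n}$ with $U$ unitary, omitting $z_2$ if $d=2$. Its norm is at most $e^{1/2}$, and $Cn^{d-1}$ such cells cover all $\psi$.

In both cases Alice sends the label of a cell and two bits. If she adds a shared uniform number modulo $m$, the message on its own reveals nothing about the state, as in quantum teleportation.

### Generation of the smooth factors

We first treat functions without zeros. Let $\Omega$ be a bounded set in at most four real variables. Norms are taken on a fixed neighborhood of its closure, and constants may depend on these two sets.

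**Lemma 1.** (i) *One probe gives Bob, for every $v\in C^5$, an unbiased estimate $Y$ of $v(z)$ with $|Y|\le C\|v\|_{C^5}$.* (ii) *For any fixed bound on $\|v\|_{C^5}$, the functions $e^v$ have finite cost.*

*Proof.* Cut off $v$ and expand it in sines and cosines, $v=\sum_kv_ke_k$. The coefficients decay as $|k|^{-5}$, which is summable over $\mathbb Z^4$. Thus $|v_k|\le C\|v\|_{C^5}\,\pi_k$ for a fixed probability distribution $\pi_k$.

Let $\lambda=(k,\sigma)$, with $k$ drawn from $\pi$ and $\sigma$ a fair sign, and let $q=[1+\sigma e_k(z)]/2$. If $\chi$ is Alice's bit, then $Y=(2\chi-1)\sigma v_k/\pi_k$ proves (i).

If $\|v\|_{C^5}$ is small, the weight $\xi=2(1+\sigma v_k/\pi_k)$ lies in $[0,4]$ and represents $1+v$. For a large fixed integer $L$ this applies to $e^{v/L}$, and the product rule gives (ii). ∎

We call functions of type (ii) *smooth factors*. Multiplying or dividing by them preserves finite cost.

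### Estimation of the probabilities near a regular zero

Write $w_+=\max(w,0)$.

**Lemma 2.** *Let $F$ range over functions on $\mathbb R^2$ whose derivatives of each order, including order zero, are uniformly bounded. The functions $(x-F(y))_+^2$ have finite cost on bounded sets of $(x,y)\in\mathbb R\times\mathbb R^2$.*

*Proof.* Dividing $x$ and $F$ by a constant, we may assume $\|\nabla^2F\|\le1$. The Hessian of $\Phi(y)=|y|^2-F(y)$ then lies between $1$ and $3$. Let $\Phi^*$ be its Legendre transform, and put

$$D(y,\eta)=\Phi(y)+\Phi^*(\eta)-\eta\cdot y.$$

As a function of $\eta$, $D$ has Hessian between $1/3$ and $1$, and attains its minimum $0$ at $\eta_0=\nabla\Phi(y)$.

Let $\lambda=(\eta,t)$ be uniform in a large box in $\mathbb R^3$. Let $q$ be the indicator of $t<x-|y|^2+\eta\cdot y$. Let $\xi$ be the volume of the box times the indicator of $t\ge\Phi^*(\eta)$. With $w=x-F(y)$,

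$$
\mathbb E[\xi q]=\int_{\mathbb R^2}(w-D)_+\,d\eta=\int_0^{w_+}\mathcal A(y,t)\,dt,\tag{4}
$$

where $\mathcal A(y,t)$ is the area of $\{D<t\}$. One box serves for all $F,x,y$, because $D\ge|\eta-\eta_0|^2/6$.

It remains to show that Eq. (4) equals $w_+^2$ times a smooth factor. Put $\eta=\eta_0+r\omega$, with $|\omega|=1$ and $r$ of either sign. The function $\varrho=r\sqrt{D/r^2}$ is smooth, and $\partial\varrho/\partial r\ge\sqrt2/6$. Its inverse $r(y,\omega,\varrho)$ is therefore smooth, and it changes sign under $(\omega,\varrho)\to(-\omega,-\varrho)$. Consequently

$$\frac{\mathcal A(y,\varrho^2)}{\varrho^2}=\frac12\oint\Big(\frac r\varrho\Big)^2d\omega$$

is smooth, even in $\varrho$, and lies in $[2\pi,6\pi]$.

An even smooth function $G(\varrho)$ is a smooth function of $\varrho^2$ [13]. Bounds on the derivatives follow by iterating $G'(\varrho)/\varrho=\int_0^1G''(t\varrho)\,dt$.

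Equation (4) thus equals $w_+^2S(y,w)$, with $\pi\le S\le3\pi$ and uniformly bounded derivatives for $w\ge0$ in the relevant range. Extend $\ln S$ to $w<0$ with bounded $C^5$ norm. Dividing by the smooth factor $S$ completes the proof. ∎

Let $\mathcal R$ be the class of functions $|H|^2$ with

$$H(u)=c_0+c_1u_1+c_2u_2+e(u),\qquad|c_0|+|c_1|+|c_2|=1,$$

where $e$ is holomorphic and $|e|\le1/10$ for $|u_1|,|u_2|<1000$.

**Lemma 3.** *The class $\mathcal R$ has finite cost on $[0,7]^4\subset\mathbb C^2$.*

*Proof.* If $|c_1|,|c_2|\le0.01$, then $0.48\le|H|\le21$ for $|u_1|,|u_2|<20$, and $|H|^2$ is a smooth factor.

Otherwise we may assume $|c_2|\ge|c_1|$ and $|c_2|>0.01$. For $|u_1|<20$, the affine part vanishes at a point with $|u_2|\le120$, and it exceeds $0.8$ in modulus on $|u_2|=200$. By Rouché's theorem, $H$ has exactly one zero $u_2=\zeta(u_1)$ in $|u_2|<200$, and $\zeta$ is holomorphic.

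Cauchy's estimate gives $|\partial_2e|\le1/8000$ there. Hence $H/(u_2-\zeta)$ differs from $c_2$ by at most this amount, and its squared modulus is a smooth factor. Finally,

$$|u_2-\zeta(u_1)|^2=\sum_{k=0}^3\big(\operatorname{Re}\,i^ku_2-\operatorname{Re}\,i^k\zeta(u_1)\big)_+^2.$$

After cutting off $\zeta$ outside $|u_1|\le10$, Lemma 2 applies to each term. ∎

### Estimation of the probabilities near singular zeros

We now prove the Proposition. Near a crossing or a cusp, $h$ is regular only on small boxes. A random box of size $s$ contains Alice's point with probability of order $s^4$, and the signal there is also of order $s^4$. Each scale thus has constant cost, and the sum over scales diverges. We remove the divergence by probing many boxes with the same bit.

*Step 1: normalization.* Let $\mu=\max_{|z|\le5}|h|>0$, attained at $z_0$, and put $g=h/\mu$. Let $\ell\ge1$ be the least integer exceeding $\ln(1/\mu)$.

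We use Theorem 4.4.5 of Ref. [14]. It states that a plurisubharmonic function $\phi$ on the unit ball, with $\phi(0)=0$ and $\phi<1$, satisfies $\int_{|\zeta|<1/2}e^{-\phi}\le C$. Taking $\phi(\zeta)=\ell^{-1}\ln|g(z_0+20\zeta)|$ gives

$$
\operatorname{vol}\{|z|<5:\ |g(z)|<t\}\le Ct^{1/\ell}.\tag{5}
$$

Moreover, the derivatives of $g$ of each order are uniformly bounded on $|z|\le4$.

We will show that the functions $|g|^2$ with a given $\ell$ have cost at most $C\ell$. This suffices, because $\mu^2\le e^{2-2\ell}$ and $\sum_\ell\ell e^{2-2\ell}$ converges.

*Step 2: decomposition into scales.* At level $j\ge11$, put $s=2^{-j}$. A *site* is a point $x\in s\mathbb Z^4$ with $|x|\le3$, and its *box* is $x+s[0,7]^4$. There are $J\asymp s^{-4}$ sites.

Let $B$ be the product of four cardinal B-splines of order seven, and put $B_{j,x}(z)=B((z-x)/s)$. We need three standard facts [15]:

- The $B_{j,x}$ are nonnegative, of class $C^5$, and supported in their boxes. At each level they sum to one on $|z|\le2$.
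- Each is a combination of next-level splines supported in its box, with nonnegative coefficients. The coefficients of a given spline in all its parents sum to one.
- A derivative of a combination of splines is a combination of lower-order splines, with the coefficients replaced by their difference quotients.

Define $A(x)=|g(x)|+s|\partial_1g(x)|+s|\partial_2g(x)|$. Call a site *regular* if $A(x)\ge Ls^2$, a stopping rule of the type used by Fefferman and Phong [16]. For a large absolute constant $L$, Taylor's theorem shows that $|g(x+su)/A(x)|^2$ belongs to $\mathcal R$ at every regular site.

Start from the partition of unity at level 11. Discard the splines whose boxes miss the closed unit ball, keep the regular ones, and refine the others. Repeat this at every level. If $g(z)\ne0$, all sufficiently small boxes containing $z$ are regular. Hence, on the unit ball,

$$
|g|^2=\sum_jf_j,\qquad f_j=\sum_{x\in S_j}t_{j,x}B_{j,x}|g|^2,\qquad0<t_{j,x}\le1,\tag{6}
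$$

where $S_j$ is the set of sites kept at level $j$.

A kept site lies either at level 11 or within $14s$ of an irregular parent. In both cases $A(x)\le Cs^2$, and $|g|\le Cs^2$ on its box.

*Step 3: one box.* Take the probe $q(\lambda,u)$ of Lemma 3. We may assume $\mathbb Eq=1/2$ for all $u$. To arrange this, replace $q$ by $1-q$ on tails of a shared coin, use weight zero on tails, and double the weight on heads.

Choose a site $x$ uniformly and put

$$q_1(z)=B_{j,x}(z)\,q(\lambda,(z-x)/s).$$

For $x\in S_j$, let $\gamma$ be $Jt_{j,x}A(x)^2$ times the weight from Lemma 3. For other sites, let $\gamma=0$. Then

$$
\mathbb E[\gamma q_1(z)]=f_j(z),\qquad0\le\gamma\le C.\tag{7}
$$

*Step 4: many boxes.* Put $\tau=s^{1/4}$ and $\varphi(z)=\theta(|g(z)|^2/\tau^2)$. Here $\theta$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$.

Beyond some absolute level $j_1$, the following three statements hold:

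- $|g|<\tau/2$ on the boxes of $S_j$. In particular, $\varphi=0$ at these sites.
- $|g|>\tau/2$ on the boxes of sites with $\varphi(x)>0$.
- $|g|<3\tau$ on the cubes $x+[0,s]^4$ of sites with $\varphi(x)<1$.

By the third statement and Eq. (5), the average of $\varphi$ over sites satisfies

$$Z:=\mathbb E\varphi(x)\ge1-C_1\tau^{1/\ell}$$

for an absolute $C_1\ge1$.

Set $M_j=\lfloor(2C_1\tau^{1/\ell})^{-1}\rfloor$ if $j\ge j_1$ and this number is at least 2. Otherwise set $M_j=1$. This choice depends on $g$ only through $\ell$, and

$$
M_j\le\tau^{-1},\qquad\sum_jM_j^{-1}\le C\ell.\tag{8}
$$

When $M_j=1$, use Eq. (7) and set $v_j=0$. When $M=M_j\ge2$, we have $Z^{M-1}\ge1/2$. Take $M$ independent copies $(x_i,q_i,\gamma_i)$ of Step 3, and define

$$
\tilde q=1-\prod_{i=1}^M(1-q_i),\qquad\tilde\xi=\frac1{MZ^{M-1}}\sum_{i=1}^M\gamma_i\prod_{k\ne i}\varphi(x_k).\tag{9}
$$

If $\gamma_i\ne0$, then $\varphi(x_i)=0$. At most one term of the sum is therefore nonzero, and $\tilde\xi\le C/M$.

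Put $W=\mathbb E\gamma\le C$ and

$$\nu(z)=\mathbb E[\varphi(x)q_1(z)]=\frac1{2J}\sum_x\varphi(x)B_{j,x}(z).$$

By independence,

$$\mathbb E[\tilde\xi\tilde q]=W-(W-f_j)(1-\nu/Z)^{M-1}.$$

The first two statements above show that $f_j$ and $\nu$ have disjoint supports. Thus

$$
\mathbb E[\tilde\xi\tilde q]=f_j+v_j,\qquad v_j=W\big[1-(1-\nu/Z)^{M-1}\big]\ge0.\tag{10}
$$

The cost has fallen by the factor $M$, at the price of a background $v_j$.

*Step 5: removal of the background.* We work on $|z|<2$, with derivatives of order $r\le5$. Since $|\partial^r\varphi|\le C\tau^{-r}$, the third spline fact gives $|\partial^r\nu|\le Cs^4\tau^{-r}$. As $Ms^4\le1$ and $Z\ge1/2$, the chain rule gives

$$|\partial^rv_j|\le CMs^4\tau^{-r}.$$

On the support of $v_j$ we have $|g|\ge\tau/2$, so the derivatives of $|g|^{-2}$ of order $r$ are at most $C\tau^{-2-r}$ there. Therefore

$$\big\|v_j/|g|^2\big\|_{C^5}\le CMs^4\tau^{-7}\le Cs^4\tau^{-8}=Cs^2.$$

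It follows that $V=\sum_jv_j/|g|^2$ is nonnegative and uniformly bounded in $C^5$, so $1+V$ is a smooth factor. By Eqs. (6)–(10) and the sum rule, the functions

$$\sum_j(f_j+v_j)=|g|^2(1+V)$$

have cost at most $C\ell$. Dividing by $1+V$ proves the Proposition. ∎

### Optimality of the message length and of the number of modes

For any states $\rho_b$ and any POVM, Eq. (1) and $P_A\le1$ imply the standard bound

$$
\sum_b\operatorname{tr}(\rho_bE_b)\le m.\tag{11}
$$

For Theorem 1(a), choose one amplitude of $K$ in each unit cube that meets $K$, and bin a heterodyne measurement by cubes. The heterodyne density at distance $r$ from the amplitude is $\pi^{-2}e^{-r^2}$, and a cube has diameter 2. Each of the $\mathcal N(K)$ terms in Eq. (11) is therefore at least $\pi^{-2}e^{-4}$.

For Theorem 1(b), use the covariant POVM $\binom{n+d-1}{d-1}|\phi\rangle\langle\phi|^{\otimes n}d\phi$. Bin it finely, and choose one state in each bin. The sum in Eq. (11) tends to $\binom{n+d-1}{d-1}$.

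For Theorem 1(c), we use the theorem of Ref. [10]: no finite $m$ satisfies Eq. (1) for all pure states of $\mathbb C^4$, even for binary projective measurements. Suppose that an exact protocol existed for the three-mode amplitudes $\mathbf a+ru$, with $|u|\le1$ and some $0<r\le1$. Any further modes can be held fixed. For $|c_0|^2+|c|^2\le1$, the effect $|e\rangle\langle e|$ with

$$|e\rangle=\hat D(\mathbf a)\Big(r\bar c_0+\sum_i\bar c_i\hat a_i^\dagger\Big)|0\rangle$$

has probability $r^2e^{-r^2|u|^2}|c_0+c\cdot u|^2$.

Include a uniformly random message value in the shared variable. Let $q$ be Alice's probability of sending that value, multiplied by $e^{r^2(|u|^2-1)}$. Bob's response to that value, times $mr^{-2}e^{r^2}$, is then a weight for $|c_0+c\cdot u|^2$. So the Proposition would hold for affine functions of three variables.

Now repeat the proof of Theorem 2 with $\Psi(z)=(1,z)\in\mathbb C^4$, for which every $h_b$ is affine. Only two details change: 64 becomes 256, and Lemma 1(i) uses $C^7$ in six real variables. We obtain an exact protocol on a neighborhood of one state. Finitely many unitary images of this neighborhood cover all pure states of $\mathbb C^4$, contradicting Ref. [10]. This completes the proof of Theorem 1. ∎

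## Conclusions

The cebit that Ref. [3] moved within one beam can be teleported, in the sense of Ref. [7], to a distant receiver. The protocol uses no entanglement of either kind, succeeds in every run, and is exact for all measurements. Its length is optimal up to an additive constant. The same is not possible for a general classically entangled beam, whose two polarizations and two spatial modes form four modes and fall under Theorem 1(c).

Alice must know the amplitudes, as she does when she sets them with filters, and the shared randomness is unlimited. Bob obtains measurement outcomes and, unlike in the local scheme, no output beam. We have not evaluated the additive constant, and our proof makes it large, so the explicit protocols [9,10] remain preferable in dimensions two and three. Reducing this constant is the main step toward practical use.
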